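\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dNNI}{d_{\mathrm{NNI}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}

\title{On the Approximability of the\\ Nearest Neighbour Interchange Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic trees describe the ancestry of a set of species. One of the oldest ways of comparing two such trees is to count the nearest neighbour interchange (NNI) operations that are needed to turn one into the other. This distance is NP-hard to compute and, for trees with $n$ leaves, can be approximated within a factor of $O(\log n)$. Whether a constant factor is possible has been open since the 1990s. In this paper, we show that it is not, under a standard average-case hypothesis. It suffices that Goldreich's pseudorandom generator is secure for some predicate and some polynomial stretch, or that the analogous problem on sparse noisy parities is hard. The proof builds short NNI-sequences from a succession of agreement forests and uses the hypothesis to hide these forests. Furthermore, under a quasi-polynomial hardness hypothesis for planted constraint satisfaction problems, we rule out the factor $(\log n)^{1-\varepsilon}$ for every $\varepsilon>0$, which nearly matches the known algorithm. All results hold for rooted and for unrooted trees, even if both trees are caterpillars.
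\end{abstract}

\section{Introduction}

Different data sets and different reconstruction methods often yield different phylogenetic trees for the same species. A common measure of their disagreement is the number of rearrangement operations that separate them. The most local of these operations is the nearest neighbour interchange (NNI), which goes back to Robinson~\cite{Rob71} and Moore et al.~\cite{MGB73}. Two less local operations are subtree prune and regraft, and tree bisection and reconnection. The distances induced by the latter two are closely tied to agreement forests, that is, to decompositions of both trees into common pieces~\cite{HJWZ96,AS01,BS05}, and this has led to constant-factor approximation algorithms (e.g.~\cite{BMS08}). No such algorithm is known for the NNI-distance.

Our aim is to explain this difference. Culik and Wood~\cite{CW82} showed that any two trees with $n$ leaves are $O(n\log n)$ operations apart, and a counting argument of Sleator et al.~\cite{STT92} implies that most pairs need this many. Li et al.~\cite{LTZ96} sharpened these bounds and gave a polynomial-time $O(\log n)$-approximation. DasGupta et al.~\cite{DHJLTZ97,DHJLTZ00} then proved that the exact problem is NP-hard, by viewing NNI-sequences as a way of sorting the leaves along a path, and asked whether the logarithmic factor can be improved. To our knowledge, neither a factor of $o(\log n)$ nor hardness for any constant factor larger than one has been established since.

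Our approach to upper bounds has a parallel in the work of Klawitter and Linz~\cite{KL19} on the subnet prune and regraft distance. To get from a tree to a network, they pass through an intermediate tree and describe each of the two legs by an agreement forest, so that the cost depends on the number of components rather than on their sizes. They also show that, between two networks, shortest sequences may have to prune an edge twice, which a single forest does not record. In the first part of this paper, we prove upper bounds for NNI. An agreement forest of two caterpillars that consists of $\kappa$ chains gives an NNI-sequence of length $O(n+\kappa\log\kappa)$. Such steps can be concatenated, with the same leaves travelling in different components at different times. The two ends of the resulting sequence need not reveal any of the intermediate trees.

In the second part, we show that the intermediate trees can indeed be hidden. We assume that, for some planted constraint satisfaction problem with $N$ variables and $N^{1+\gamma}$ random constraints, circuits of polynomial size cannot detect the planted assignment. Goldreich's generator~\cite{Gol00,App13} and the sparse noisy parity problem~\cite{Ale03,ABW10} are two well-studied candidates. Under this hypothesis, the NNI-distance has no constant-factor approximation. If the problem also resists circuits of quasi-polynomial size, then we exclude the factor $(\log n)^{\delta}$ for some $\delta>0$, and if this is so for one particular family of problems, then we exclude it for every $\delta<1$. These results are conditional; we do not prove NP-hardness of approximation.

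Two further ideas come from complexity theory. That pseudorandom objects of low complexity obstruct efficiently computable lower bounds is the principle behind the natural proofs barrier of Razborov and Rudich~\cite{RR97}, and was applied to circuit minimisation by Kabanets and Cai~\cite{KC00}. Deriving inapproximability from random constraints was initiated by Feige~\cite{Fei02}, and done for Goldreich's generator by Applebaum~\cite{App13}. The difficulty in our setting is that a short NNI-sequence spends only $o(\log n)$ operations per leaf and has no evident way of evaluating a generator. We instead use the planted assignment to save a fixed fraction of the cost of sorting, and then apply this saving recursively.

We proceed in the following order. Section~\ref{sec:prelim} fixes the terminology and states the hypothesis. Section~\ref{sec:forests} contains the upper bounds that come from agreement forests, and Section~\ref{sec:minorants} treats lower bounds that can be computed efficiently. The saving is obtained in Section~\ref{sec:hiding} and iterated in Section~\ref{sec:main}, where the main result appears as Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists some open questions.

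\section{Preliminaries}\label{sec:prelim}

Here we collect the definitions for trees, for sorting, and for planted problems. Logarithms are to base two, circuits are Boolean with bounded fan-in, and the distance between two probability distributions is their total variation distance.

\paragraph{Phylogenetic trees.}
A \emph{tree} on a finite set $X$ is a rooted binary tree whose leaves are bijectively labelled with $X$. The children of a vertex are unordered. We write $(A,B)$ for the tree obtained by joining the trees $A$ and $B$ below a new root. A \emph{pendant subtree} consists of a vertex and all its descendants.

\paragraph{NNI-distance.}
An \emph{NNI} replaces a pendant subtree of the form $((A,B),C)$ with $((A,C),B)$. This operation is reversible, and the \emph{NNI-distance} $\dNNI(T,T')$ is the least number of operations that transform $T$ into $T'$. Attaching an extra leaf to the root identifies rooted trees on $n$ leaves with unrooted binary trees on $n+1$ leaves, and identifies the two notions of NNI. It is therefore enough to consider rooted trees.

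An \emph{$\alpha$-approximation} is a polynomial-time algorithm that, given two trees $T$ and $T'$ on the same $n$ leaves, returns an integer between $\dNNI(T,T')$ and $\alpha(n)\,\dNNI(T,T')$. It is not required to return a sequence of operations. The only earlier result on NNI that we need is the following.

\begin{proposition}[Sleator et al.~\cite{STT92}; Li et al.~\cite{LTZ96}]\label{prop:count}
There is a constant $C_0$ such that, for every tree $T$ with $n$ leaves and every $D\geq 0$, at most $2^{C_0(n+D)}$ trees $T'$ satisfy $\dNNI(T,T')\leq D$.
\end{proposition}

\paragraph{Lists and sorting costs.}
A \emph{list} $\sigma=(x_1,\ldots,x_n)$ is a sequence of distinct items, and a \emph{segment} is a nonempty contiguous sublist. With one additional leaf $o$, the list defines the caterpillar
\[T(\sigma)=(\cdots((o,x_1),x_2),\ldots,x_n).\]
Note that $T(\sigma)$ determines $\sigma$. For two lists on the same items, we set $d(\sigma,\tau)=\dNNI(T(\sigma),T(\tau))$ and call this the \emph{cost} of rearranging $\sigma$ into $\tau$.

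A \emph{key} is a bit string, and a \emph{word} is a sequence of keys of equal length. To \emph{sort} a list whose items carry keys means to order it lexicographically by key, keeping items with equal keys in their present order. The \emph{sorting cost} $c(f)$ of a word $f=(f_1,\ldots,f_n)$ is the cost of sorting $(1,\ldots,n)$ when item $j$ has key $f_j$.

\paragraph{Planted problems.}
Let $k\geq 2$, let $p\colon\bits^k\to[0,1]$ be a non-constant function with average value $\bar p$, and let $0<\gamma\leq 1$. An instance of the problem $(p,\gamma)$ on $N$ variables consists of $\lceil N^{1+\gamma}\rceil$ independent, uniformly random $k$-tuples of distinct variables. Each tuple carries a bit, called its \emph{mark}, and the marks are generated in one of two ways.
\begin{itemize}
\item In a \emph{null} instance, each mark is $1$ with probability $\bar p$, independently.
\item In a \emph{planted} instance, an assignment $\varphi\in\bits^N$ is chosen uniformly. The mark of $(i_1,\ldots,i_k)$ is then $1$ with probability $p(\varphi_{i_1},\ldots,\varphi_{i_k})$, independently.
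\end{itemize}
The \emph{advantage} of a circuit in distinguishing two distributions is the absolute difference of its two acceptance probabilities. We call $(p,\gamma)$ \emph{hard} if, for every constant $C$ and all sufficiently large $N$, no circuit of size $N^C$ distinguishes planted from null instances with advantage at least $1/2$. We call it \emph{very hard} if the same holds for size $2^{(\log N)^C}$.

Our main hypothesis is that at least one problem $(p,\gamma)$ is hard. If $p$ is a balanced Boolean predicate, then this is the security of Goldreich's generator on a random hypergraph~\cite{Gol00,App13}. A standard candidate is $p(y)=y_1\oplus y_2\oplus y_3\oplus y_4y_5$ with $\gamma<1/2$~\cite{OW14}. If $p$ takes the value $1-\eta$ on strings of odd weight and $\eta$ on the others, then we obtain the sparse noisy parity problem~\cite{Ale03,ABW10}.

For the sharpest bound we use a third example. Let $t\geq 3$ and $k=2^t-1$. List the values of a uniformly random linear form on the $k$ nonzero vectors of $\mathbb{F}_2^t$, flip each value independently with probability $1/t$, and let $p_t(y)$ be the probability that the outcome is $y$. In the model of Feldman et al.~\cite{FPV18}, $p_t$ is the distribution of the values that the planted assignment gives to the literals of a clause. Marking the clauses without negations turns their instances into ours, so $(p_t,\gamma)$ is at least as hard as their detection problem. The distribution $p_t$ is pairwise uniform and has full support. For such distributions and small $\gamma$, hardness is supported by lower bounds against statistical algorithms~\cite{FPV18} and sums of squares~\cite{KMOW17}.

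\section{Bounding the NNI-distance with agreement forests}\label{sec:forests}

All upper bounds in this paper are assembled from the two lemmata of this section. They rest on two simple observations.

First, an NNI-sequence remains valid if leaves are replaced with pendant subtrees, and it can be carried out inside a pendant subtree of a larger tree. Replacing $o$ with the part of a caterpillar that lies below a segment, we see that a segment can be rearranged in place at no more than its own cost.

Second, the trees $((Y,Z),x)$ and $(Y,(Z,x))$ differ by one NNI. Hence $j-1$ operations \emph{fold} a segment $(x_1,\ldots,x_j)$ into the pendant subtree $(\cdots(x_1,x_2),\ldots,x_j)$, and equally many unfold it again.

The first lemma is the radix sort version of the classical bound in~\cite{CW82,LTZ96}.

\begin{lemma}\label{lem:radix}
If $f$ is a word of $n$ keys with $w$ bits each, then $c(f)\leq 2wn$. In particular, $d(\sigma,\tau)\leq 2n\lceil\log n\rceil$ for any two lists on the same $n$ items.
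\end{lemma}
\begin{proof}
Suppose that $w=1$. We process the items in order and maintain a pendant subtree $(Y,Z)$, where $Y$ is the caterpillar of the processed items with key $0$ and $Z$ is the folded list of those with key $1$. No operation is needed up to and including the first item with key $1$. For each later item $x$, one NNI turns $((Y,Z),x)$ into $((Y,x),Z)$ or $(Y,(Z,x))$, as required. Unfolding $Z$ at the end gives a total of at most $2n$ operations.

For general $w$, we sort by one bit at a time, starting with the last. For the second statement, we use the positions in $\tau$ as keys.
\end{proof}

A \emph{chain forest} for two lists $\sigma$ and $\tau$ on the same items is a partition of $\sigma$ into segments that are also segments of $\tau$. These segments are its \emph{components}. Together with trivial components for $o$ and the root, they form an agreement forest for $T(\sigma)$ and $T(\tau)$ in the sense of~\cite{BS05,KL19}. For a chain forest $F$, let $\sigma/F$ and $\tau/F$ be the lists of its components in the orders in which they occur in $\sigma$ and $\tau$.

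\begin{lemma}\label{lem:forest}
Let $\sigma$ and $\tau$ be lists on the same $n$ items, and let $F$ be a chain forest for them with $\kappa$ components. Then
\[d(\sigma,\tau)\leq 2n+d(\sigma/F,\tau/F)\leq 2n+2\kappa\lceil\log n\rceil.\]
\end{lemma}
\begin{proof}
Fold every component in both $T(\sigma)$ and $T(\tau)$. This takes at most $n$ operations in each tree. The results are $T(\sigma/F)$ and $T(\tau/F)$ with the same pendant subtrees substituted for the leaves, which proves the first inequality. The second follows from Lemma~\ref{lem:radix}.
\end{proof}

\begin{corollary}\label{cor:concat}
Let $f$ be a word of $n$ keys with $w$ bits each that is the concatenation of the words $g_1,\ldots,g_r$. Then
\[c(f)\leq\sum_{j=1}^r c(g_j)+2n+2r\,2^w\lceil\log n\rceil.\]
\end{corollary}
\begin{proof}
Sort each of the $r$ segments in place. The items of one segment that share a key now form a segment of both the present list and the fully sorted list. This gives a chain forest with at most $r2^w$ components, and Lemma~\ref{lem:forest} applies.
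\end{proof}

\section{Properties of efficiently computable lower bounds}\label{sec:minorants}

An approximation algorithm provides a lower bound on the sorting cost that is valid for every word and large for most words. In this section, we introduce a measure for the strength of such bounds and show that nothing is gained by bounding many independent words at once.

From now on, $k\geq 2$ is fixed. For $w\geq 1$, let
\[L_w=kw2^w,\]
and let $\Omega_w$ be the set of words that consist of $L_w$ keys with $w$ bits each. Expectations over $\Omega_w$ refer to the uniform distribution unless stated otherwise. A \emph{minorant} is an integer-valued function $\psi$ on $\Omega_w$ with $0\leq\psi(f)\leq c(f)$ for all $f$. We define
\[b(w,s)=\max\bigl\{\E\psi/L_w : \psi\text{ is a minorant computed by a circuit of size at most }s\bigr\}.\]
This quantity is non-decreasing in $s$, and Lemma~\ref{lem:radix} gives $b(w,s)\leq 2w$.

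\begin{lemma}\label{lem:approx}
Suppose that the NNI-distance has an $\alpha$-approximation. Then there is a constant $C_1$ such that, for all sufficiently large $w$,
\[b(w,2^{C_1w})\geq\frac{w}{8C_0\,\alpha(L_w+1)}-1.\]
\end{lemma}
\begin{proof}
Write $L=L_w$. A word in $\Omega_w$ is determined by the sorted list of its items together with the sorted sequence of its keys. There are $\binom{L+2^w-1}{L}\leq 4^L$ choices for the latter. By Proposition~\ref{prop:count}, the proportion of words with $c(f)\leq wL/(2C_0)$ is thus at most
\[4^L\cdot 2^{C_0(L+1)+wL/2}\cdot 2^{-wL},\]
which is less than $1/2$ for large $w$. Hence $\E c\geq wL/(4C_0)$.

Let $\alpha=\alpha(L+1)$. Given $f$, run the approximation on the two caterpillars that define $c(f)$, divide the result by $\lceil\alpha\rceil$, and round down. This is a minorant $\psi$ with $\psi\geq c/(2\alpha)-1$, and it has a circuit of size polynomial in $L$.
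\end{proof}

The next lemma plays the role that hard-core lemmata~\cite{Imp95} have in cryptography. It is the reason why a weak form of indistinguishability suffices for our recursion.

\begin{lemma}\label{lem:sum}
There is a constant $C_2$ with the following property. Let $w_1,\ldots,w_r\leq w$, and let
\[\Psi\colon\Omega_{w_1}\times\cdots\times\Omega_{w_r}\to\{0,1,\ldots,2wL_w\}\]
be computed by a circuit of size $s\geq 1$. If $\Psi(f_1,\ldots,f_r)\leq A+\sum_j c(f_j)$ for all arguments, then
\[\E\Psi\leq A+\sum_{j=1}^r\bigl(L_{w_j}\,b(w_j,s2^{C_2w})+4\bigr).\]
\end{lemma}
\begin{proof}
We fix the arguments one after the other. Suppose that $f_1^*,\ldots,f_{j-1}^*$ have been chosen, and let $e_{j-1}$ be the mean of $\Psi$ over the remaining arguments. For $f\in\Omega_{w_j}$, let $g(f)$ be this mean when, in addition, the $j$th argument is $f$. Thus $\E g=e_{j-1}$. Choose $f_j^*$ to maximise $g(f)-c(f)$, and let $\Delta$ be the maximum. Then $\Delta=e_j-c(f_j^*)$.

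The function $g-\Delta$ is at most $c$, and we now approximate it by a circuit. Put $B=2wL_w$. Draw $B^3$ independent samples of the last $r-j$ arguments, and let $\hat g(f)$ be the corresponding empirical mean. By Hoeffding's inequality, $|\hat g(f)-g(f)|>1$ has probability at most $2\exp(-2B)$ for each $f$. As $|\Omega_{w_j}|\leq 2^B$, some choice of samples has error at most one for all $f$. With these samples fixed, let
\[\psi(f)=\max\bigl\{0,\lfloor\hat g(f)\rfloor-\lceil\Delta\rceil-1\bigr\}.\]
Then $\psi$ is a minorant with $\psi\geq g-\Delta-4$. It has a circuit of size $B^3s+2^{O(w)}\leq s2^{C_2w}$. Taking expectations gives
\[e_{j-1}-e_j+c(f_j^*)\leq L_{w_j}\,b(w_j,s2^{C_2w})+4.\]
We sum these inequalities over $j$. Since $e_0=\E\Psi$ and $e_r=\Psi(f_1^*,\ldots,f_r^*)\leq A+\sum_jc(f_j^*)$, the lemma follows.
\end{proof}

\section{Hiding agreement forests in random-looking words}\label{sec:hiding}

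A small example conveys the construction. Consider a table of keys with three columns, each of which is to be sorted. Suppose that every possible key has a secret label of $\ell$ bits and that the three labels in each row add up to zero modulo two. Sorting the columns by label separately would handle $3\ell$ bits per row. We can instead treat each row as a component of a chain forest and sort the rows by their first two labels, which handles only $2\ell$ bits. After that, a second chain forest with few components groups each column by its own label. What remains is to sort random keys that are $\ell$ bits shorter than before. We show that tables of this kind look uniform, so that an efficient lower bound has to allow for the saving even on uniform tables.

Fix a problem $(p,\gamma)$. Let $q$ be the probability distribution on $\bits^k$ that is proportional to $p$, and let $H$ be its entropy. Since $p$ is not constant, $H<k$. We call two constants $\beta$ and $\lambda$ \emph{admissible} if
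\begin{equation}\label{eq:admissible}
H/k<\beta<1,\qquad 0<\lambda<1/k,\qquad \lambda\log(1/\bar p)<\gamma.
\end{equation}
Such constants always exist, and we fix a choice. Throughout the section, $w$ is sufficiently large, implicit constants may depend on $p$, $\gamma$, $\beta$, and $\lambda$, and
\[m=w2^w,\qquad \ell=\lceil\lambda w\rceil,\qquad u=\lfloor\beta k\lambda w\rfloor,\qquad v=w-\ell.\]
Both $u$ and $v$ lie between $\Omega(w)$ and $(1-\Omega(1))w$. We view a word in $\Omega_w$ as a table with $m$ rows and $k$ columns that is read column by column.

A \emph{labelling} is a tuple $h=(h_1,\ldots,h_k)$ of functions $h_i\colon\bits^w\to\bits^\ell$. It gives each possible row $x=(x_1,\ldots,x_k)$ the weight
\[P_h(x)=\prod_{j=1}^{\ell}p\bigl(h_1(x_1)_j,\ldots,h_k(x_k)_j\bigr).\]
We call $h$ \emph{balanced} if every set $h_i^{-1}(a)$ has size $(1\pm w^{-2})2^v$. By the Chernoff bound, a uniformly random labelling is balanced with probability $1-2^{-\Omega(w)}$. For balanced $h$, the average of $P_h$ is at least $(1-w^{-2})^k\bar p^{\,\ell}\geq\bar p^{\,\ell}/2$, and we let $\mu_h$ be the distribution on rows that is proportional to $P_h$. A \emph{planted word} is obtained by choosing a balanced labelling $h$ uniformly and then drawing $m$ independent rows from $\mu_h$.

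We say that $(p,\gamma)$ is \emph{$(w,s)$-secure} if no circuit of size at most $s$ distinguishes planted from null instances on $N_w=kw^52^w$ variables with advantage at least $1/2$. The following lemma combines the standard hybrid argument with the idea, used in~\cite{App13}, of keeping only the tuples with mark $1$.

\begin{lemma}\label{lem:pseudo}
There is a constant $C_3$ such that the following holds for all $s\geq 1$. If $(p,\gamma)$ is $(w,s2^{C_3w})$-secure, then every circuit of size at most $s$ distinguishes planted from uniform words with advantage less than $1/w$.
\end{lemma}
\begin{proof}
Suppose that some circuit of size at most $s$ has advantage at least $1/w$. Let $M=\lceil 4m\bar p^{\,-\ell}\rceil$. By~\eqref{eq:admissible}, we have $M\leq 2^{(1+\gamma')w}$ for a constant $\gamma'<\gamma$.

For $0\leq j\leq\ell$, consider the following experiment. Choose a uniformly random labelling $h$ and $M$ independent uniform rows, and give each row $x$ a sequence of $\ell$ independent marks. For $i\leq j$, the $i$th mark is $1$ with probability $p(h_1(x_1)_i,\ldots,h_k(x_k)_i)$. For $i>j$, it is $1$ with probability $\bar p$. Output the first $m$ rows all of whose marks are $1$, or a fixed word if there are fewer.

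If $j=0$, or if $j=\ell$ and $h$ is balanced, then the number of such rows is binomial with mean at least $2m$. Given their number, they are independent, and they are uniform in the first case and distributed as $\mu_h$ in the second. Hence the outputs for $j=0$ and $j=\ell$ are within $2^{-\Omega(w)}$ of a uniform and a planted word, respectively. Consequently, there is a $j$ such that the circuit distinguishes experiments $j-1$ and $j$ with advantage at least $1/(2w^2)$.

Call the $M$ rows together with their $j$th marks a \emph{small instance}. In experiment $j-1$, these marks are null. In experiment $j$, they are planted with respect to a uniform assignment to $k$ disjoint sets of $2^w$ variables. All other marks can be generated from the rows by means of random choices that are independent of the small instance. These are the other coordinates of $h$ and one suitably biased bit for each row, each mark, and each possible argument of $p$. By averaging, we can fix these choices without reducing the advantage. We obtain a circuit $\mathcal D$ of size $s+2^{O(w)}$ that distinguishes small instances with advantage at least $1/(2w^2)$.

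Now consider an instance of $(p,\gamma)$ on $N_w$ variables. Divide the variables into $w^5$ groups, each consisting of $k$ parts of size $2^w$. Assign a tuple to a group if, for every $i$, its $i$th entry lies in the $i$th part of that group. For each group this has probability at least $(kw^5)^{-k}$. Since $\gamma'<\gamma$, every group receives at least $M$ tuples with probability $1-o(1)$. Given this event, the first $M$ tuples of the groups form $w^5$ independent small instances, which are all null or all planted.

Apply $\mathcal D$ to each of them, and compare the proportion of accepted instances with the midpoint of the two acceptance probabilities of $\mathcal D$. By Hoeffding's inequality, this test errs with probability at most $\exp(-w/8)$. It therefore has advantage $1-o(1)$, and its size is $s2^{O(w)}$. For large enough $C_3$, this contradicts security.
\end{proof}

We next show that a planted row can be generated, up to a small error, from $u+kv$ random bits.

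\begin{lemma}\label{lem:structure}
Let $h$ be balanced. Then there are maps $a_i\colon\bits^u\to\bits^\ell$ and $g_i\colon\bits^\ell\times\bits^v\to\bits^w$, for $1\leq i\leq k$, with the following property. If $U\in\bits^u$ and $V_1,\ldots,V_k\in\bits^v$ are independent and uniform, then the distribution of
\[\bigl(g_1(a_1(U),V_1),\ldots,g_k(a_k(U),V_k)\bigr)\]
is within $1/w$ of $\mu_h$.
\end{lemma}
\begin{proof}
Regard the $k$ labels of a row as a sequence $(y_1,\ldots,y_\ell)$ of elements of $\bits^k$. Under $\mu_h$, the probability of such a sequence is proportional to $\prod_jq(y_j)$ times the product of the sizes of the $k$ label classes. As $h$ is balanced, the distribution of the labels is within $O(w^{-2})$ of the product distribution $q^{\ell}$. Given the labels, the $k$ keys are independent and uniform in their classes.

Fix $H'$ with $H<H'<\beta k$. By Hoeffding's inequality, a sample from $q^\ell$ satisfies $\prod_jq(y_j)\geq 2^{-H'\ell}$ with probability $1-2^{-\Omega(w)}$. At most $2^{H'\ell}$ sequences satisfy this inequality. Rounding their probabilities down to multiples of $2^{-u}$ loses a total of at most $2^{H'\ell-u}=2^{-\Omega(w)}$. Thus there are maps $a_i$ such that $(a_1(U),\ldots,a_k(U))$ is within $2^{-\Omega(w)}$ of $q^\ell$.

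Finally, let $g_i(a,\cdot)$ map $\bits^v$ to $h_i^{-1}(a)$, injectively if possible and surjectively otherwise. Then $g_i(a,V_i)$ is within $w^{-2}$ of uniform on this class. The errors add up to $O(w^{-2})$, which is at most $1/w$.
\end{proof}

With these two lemmata, the saving in the introductory example becomes a recurrence for $b$.

\begin{theorem}\label{thm:step}
There is a constant $C$ such that the following holds for all sufficiently large $w$ and all $s\geq 1$. Let $s'=s2^{Cw}$. If $(p,\gamma)$ is $(w,s')$-secure, then
\[b(w,s)\leq b(v,s')+\frac1k\,b(u,s')+C\log w.\]
\end{theorem}
\begin{proof}
Recall that $L_w=km$ and that every minorant on $\Omega_w$ is at most $2wkm$.

\medskip\noindent\textbf{Step 1. Passing to planted words.}
Call a word \emph{crowded} if some key occurs more than $6kw$ times in it. In a uniform word, each key occurs $kw$ times on average. By the Chernoff bound, such a word is crowded with probability at most $2^{w-6kw}$. Take a minorant that attains $b(w,s)$ and change its value to zero on all crowded words. The resulting minorant $\psi$ has a circuit of size $s+2^{O(w)}$, and $\E\psi\geq km\,b(w,s)-O(m)$.

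Apply Lemma~\ref{lem:pseudo} to each of the tests $\psi(f)\geq j$ with $1\leq j\leq 2wkm$. Summing over $j$ shows that, if $C$ is large enough, the means of $\psi$ on planted and on uniform words differ by at most $2km$. We can therefore fix a balanced labelling $h$ such that a word $f$ with independent rows from $\mu_h$ satisfies
\begin{equation}\label{eq:planted}
\E\psi(f)\geq km\,b(w,s)-O(m).
\end{equation}

\medskip\noindent\textbf{Step 2. Generating $f$ from shorter keys.}
Let $a_i$ and $g_i$ be as in Lemma~\ref{lem:structure}. Choose independent uniform words $G_0,G_1,\ldots,G_k$ of length $m$, where the keys of $G_0$ have $u$ bits and all other keys have $v$ bits. Let $U_e$ be the $e$th key of $G_0$. For $1\leq i\leq k$, obtain the list $\sigma_i$ from $(1,\ldots,m)$ by sorting the items $e$ by $U_e$ and then sorting the result by $a_i(U_e)$. If $e$ is the $j$th item of $\sigma_i$, let $V_{e,i}$ be the $j$th key of $G_i$. Since $\sigma_i$ depends only on $G_0$, all the keys $U_e$ and $V_{e,i}$ are independent and uniform.

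Provisionally, put the key $g_i(a_i(U_e),V_{e,i})$ in row $e$ and column $i$. By Lemma~\ref{lem:structure}, we can alter each row with probability at most $1/w$, using independent auxiliary randomness, so that its distribution becomes exactly $\mu_h$. Let $f$ be the resulting word and let $J$ be the number of altered rows. Then $f$ satisfies~\eqref{eq:planted}, and $\E J\leq m/w$.

Cut $G_0$ into as many words from $\Omega_u$ as possible and a remainder. Likewise, cut each of $G_1,\ldots,G_k$ into words from $\Omega_v$ and a remainder. Denote all these words, without the remainders, by $f_1,\ldots,f_r$. Let $t\in\{u,v\}$ be the key length of $G_i$. By Lemma~\ref{lem:radix}, its remainder has sorting cost at most $2tL_t=O(m)$. Moreover, $G_i$ has at most $m/L_t+1$ pieces, and $(m/L_t+1)2^t=O(m/w)$. Hence Corollary~\ref{cor:concat} yields
\begin{equation}\label{eq:pieces}
\sum_{i=0}^kc(G_i)\leq\sum_{j=1}^rc(f_j)+O(m).
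\end{equation}

\medskip\noindent\textbf{Step 3. A short NNI-sequence.}
Suppose that $f$ is not crowded. We sort the $km$ cells of the table, initially listed column by column, as follows.
\begin{enumerate}[label=(\arabic*)]
\item List the cells row by row. This is the reverse of sorting by column number, so it costs $O(m)$ by Lemma~\ref{lem:radix}.
\item Sort the rows by $U_e$, keeping each row intact. The rows form a chain forest, so this costs at most $2km+c(G_0)$ by the first inequality of Lemma~\ref{lem:forest}.
\item Sort the cells by column number, at cost $O(m)$. Each column is now a segment that is sorted by $U_e$.
\item Rearrange column $i$ into the order $\sigma_i$, for each $i$. The sets of cells with equal $U_e$ form a chain forest with at most $2^u\leq m/w$ components. By Lemma~\ref{lem:forest}, the cost is $O(m)$.
\item Sort column $i$ by $V_{e,i}$, for each $i$. By the definition of these keys, this costs at most $c(G_i)$.
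\item The cells of column $i$ with given values of $V_{e,i}$ and $a_i(U_e)$ are now consecutive, and they have the same provisional key. Each column has at most $2^{v+\ell}=2^w$ such segments. Cutting around the cells of altered rows divides the whole list into at most $k2^w+2kJ$ segments, on each of which the key of $f$ is constant. Order these segments by key. By Lemma~\ref{lem:forest}, this costs $O(m+Jw)$.
\item The cells with any one key now form a segment of length at most $6kw$. Restore the original order within each such segment. By Lemma~\ref{lem:radix}, this costs $O(m\log w)$ in total.
\end{enumerate}
Together with~\eqref{eq:pieces}, we obtain a constant $C_4$ such that, whenever $f$ is not crowded,
\begin{equation}\label{eq:cost}
c(f)\leq\sum_{j=1}^rc(f_j)+C_4m\log w+C_4Jw.
\end{equation}

\medskip\noindent\textbf{Step 4. Applying Lemma~\ref{lem:sum}.}
Take $C_4$ to be an integer, and let $\Psi=\max\{0,\psi(f)-C_4Jw\}$. Since $\psi$ is a minorant that vanishes on crowded words, \eqref{eq:cost} shows that
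\[\Psi\leq C_4m\log w+\sum_{j=1}^rc(f_j)\]
holds without exception. By~\eqref{eq:planted} and $\E J\leq m/w$, we also have $\E\Psi\geq km\,b(w,s)-O(m)$.

Fix the remainders and the auxiliary randomness in such a way that the mean of $\Psi$ does not decrease. Then $\Psi$ is a function of the independent uniform words $f_1,\ldots,f_r$. The maps $a_i$ and $g_i$, as well as the alteration of each row, are given by tables of size $2^{O(w)}$. Thus $\Psi$ has a circuit of size $s+2^{O(w)}$. Among the $f_j$, the words from $\Omega_u$ have total length at most $m$, and those from $\Omega_v$ have total length at most $km$. As $r=O(m)$, Lemma~\ref{lem:sum} gives, for large enough $C$,
\[km\,b(w,s)\leq m\,b(u,s')+km\,b(v,s')+O(m\log w).\]
Dividing by $km$ proves the theorem.
\end{proof}

\section{Inapproximability of the NNI-distance}\label{sec:main}

It remains to solve the recurrence and to compare the result with Lemma~\ref{lem:approx}. We extend the terminology of the previous section and call a triple $(\beta,\lambda,\theta)$ \emph{admissible} for $(p,\gamma)$ if \eqref{eq:admissible} holds, $0<\theta<1$, and
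\[\chi=(1-\lambda)^\theta+\frac1k(\beta k\lambda)^\theta<1.\]
At $\theta=1$, the middle expression equals $1-(1-\beta)\lambda$. By continuity, every problem therefore has an admissible triple.

\begin{lemma}\label{lem:solve}
Let $(\beta,\lambda,\theta)$ be admissible for $(p,\gamma)$, and suppose that the NNI-distance has an $\alpha$-approximation. Then there are constants $C_5$ and $c_5>0$ with the following property. Let $z_0$ be sufficiently large and let $z\geq z_0$ be an integer. If $(p,\gamma)$ is $(w,2^{C_5z})$-secure for all $w$ with $z_0<w\leq z$, then
\[\alpha(L_z+1)\geq c_5\,(z/z_0)^{1-\theta}.\]
\end{lemma}
\begin{proof}
Let $\xi=\min\{\lambda,1-\beta k\lambda\}>0$. With $C_1$ from Lemma~\ref{lem:approx} and $C$ from Theorem~\ref{thm:step}, set
\[S(w)=2^{C_1z+C(z-w)/\xi}\qquad\text{and}\qquad C_5=C_1+C/\xi.\]
The numbers $u$ and $v$ that belong to $w$ are at most $(1-\xi)w$. Hence $S(w)2^{Cw}$ is at most $S(u)$ and at most $S(v)$, both of which are at most $2^{C_5z}$.

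We prove by induction on $w$ that
\[b(w,S(w))\leq 2w^\theta z_0^{1-\theta}\qquad\text{for }1\leq w\leq z.\]
For $w\leq z_0$, this follows from $b(w,\cdot)\leq 2w$. For $w>z_0$, Theorem~\ref{thm:step} and the induction hypothesis give
\[b(w,S(w))\leq 2\Bigl(v^\theta+\frac{u^\theta}{k}\Bigr)z_0^{1-\theta}+C\log w\leq 2\chi\,w^\theta z_0^{1-\theta}+C\log w.\]
As $\chi<1$ and $z_0$ is large, the right-hand side is at most $2w^\theta z_0^{1-\theta}$.

Taking $w=z$ and applying Lemma~\ref{lem:approx}, we obtain
\[\frac{z}{8C_0\,\alpha(L_z+1)}\leq 2z^\theta z_0^{1-\theta}+1\leq 3z^\theta z_0^{1-\theta}.\]
Thus the statement holds with $c_5=1/(24C_0)$.
\end{proof}

\begin{theorem}\label{thm:main}
The following statements hold for rooted and for unrooted binary phylogenetic trees with $n$ leaves, even if both input trees are caterpillars.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If some problem $(p,\gamma)$ is hard, then the NNI-distance has no $O(1)$-approximation.
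\item If some problem $(p,\gamma)$ is very hard, then there is a $\delta>0$ such that the NNI-distance has no $O((\log n)^\delta)$-approximation.
\item If, for some fixed $\gamma$, the problem $(p_t,\gamma)$ is very hard for infinitely many $t$, then the NNI-distance has no $O((\log n)^{1-\varepsilon})$-approximation for any $\varepsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The approximation was only ever applied to two caterpillars, namely in Lemma~\ref{lem:approx}. These remain caterpillars when a leaf is attached to the root, so it suffices to treat the rooted case. Suppose that an $\alpha$-approximation exists, and fix an admissible triple $(\beta,\lambda,\theta)$ for the problem under consideration.

For (i), let $R>1$ be any constant, and let $z_0=z/R$. For $w>z_0$, we have $2^{C_5z}\leq N_w^{C_5R}$. Since $(p,\gamma)$ is hard, Lemma~\ref{lem:solve} applies for all sufficiently large $z$ and gives $\alpha(L_z+1)\geq c_5R^{1-\theta}$. As $R$ is arbitrary, $\alpha$ is unbounded.

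For (ii), let $0<\zeta<1$ and $z_0=z^\zeta$. For $w>z_0$, we have $C_5z\leq C_5(\log N_w)^{1/\zeta}$. Since $(p,\gamma)$ is very hard, Lemma~\ref{lem:solve} again applies for all sufficiently large $z$. With $n=L_z+1$, we have $z=\Theta(\log n)$, and so
\[\alpha(n)=\Omega\bigl((\log n)^{(1-\zeta)(1-\theta)}\bigr)\]
for infinitely many $n$. As $\zeta$ can be arbitrarily small, statement (ii) holds for every $\delta<1-\theta$.

For (iii), it is therefore enough to show that each fixed $\theta\in(0,1)$ belongs to an admissible triple for $(p_t,\gamma)$ once $t$ is large. Here $k=2^t-1$, $q=p_t$, and $\bar p=2^{-k}$. A sample from $p_t$ is determined by a linear form and the set of flipped positions. Hence $H\leq t+kH_2(1/t)$, where $H_2$ is the binary entropy function, and $H/k\to 0$ as $t\to\infty$. Set $\beta=2H/k$ and $\lambda=\gamma/(2k)$. Then \eqref{eq:admissible} holds for large $t$. Using $(1-\lambda)^\theta\leq 1-\theta\lambda$ and $k\lambda<1$, we get
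\[\chi\leq 1-\frac1k\Bigl(\frac{\theta\gamma}{2}-\beta^\theta\Bigr).\]
Since $\beta\to 0$, this is less than one for all sufficiently large $t$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that a constant-factor approximation for the NNI-distance would break Goldreich's generator for every predicate and every polynomial stretch, and would likewise break the sparse noisy parity problem. Under the hypothesis of Theorem~\ref{thm:main}(iii), the exponent in the $O(\log n)$-approximation of Li et al.~\cite{LTZ96} cannot be lowered. The source of the hardness is that a short NNI-sequence can consist of many stages, each governed by a small agreement forest, while its two ends show none of these forests.

The approximation algorithm enters the proof only through Lemma~\ref{lem:approx}. Theorem~\ref{thm:main} therefore extends to every distance on trees that is at most $\dNNI$ and satisfies the counting bound of Proposition~\ref{prop:count}. It also applies to the rooted NNI-distance between phylogenetic networks with equally many reticulations~\cite{GvIJLPS17}, since trees are a special case.

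Two questions remain. First, can the hypothesis be replaced with the existence of one-way functions, or with $\mathrm{P}\neq\mathrm{NP}$? Our only lower bound on the distance comes from counting, and it says nothing about any explicitly given pair of trees. A proof of NP-hardness may thus need a new kind of lower bound. Second, our results leave room for a factor such as $O(\log n/\log\log n)$. Is there an $o(\log n)$-approximation, or is the logarithmic factor optimal up to a constant?

\end{document}
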